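\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=80pt]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cA}{\mathsf{A}}
\newcommand{\cB}{\mathsf{B}}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\cM}{\mathsf{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\nil}{\mathscr{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mG}{\mathbb{G}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\Rep}{\mathsf{Rep}}
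\newcommand{\Tilt}{\mathsf{Tilt}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\thick}{\mathrm{th}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\co}{\mathrm{co}}

\begin{document}
\title[Prime tensor ideals and moderate growth]{Prime tensor ideals for quantum groups via moderate growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the result of Coulembier, Etingof and Ostrik that the prime tensor ideals in the category of quantum tilting modules are of abelian type and correspond to nilpotent orbits. The proof is unconditional and does not involve support varieties or Levi subalgebras. Its main step is a counting argument which attaches a tensor ideal of abelian type to every indecomposable object of a braided pseudo-tensor category of moderate growth.
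\end{abstract}

\maketitle

\section*{Introduction}

Several important tensor categories, such as the Verlinde categories and their higher analogues in \cite{BEO, AbEnv}, are constructed from quotients of categories of tilting modules. This raises the question of which quotients admit a faithful monoidal functor to a tensor category. Coulembier, Etingof and Ostrik \cite{CEO} call the corresponding tensor ideals {\em of abelian type}, and observe that such ideals are prime. Their main theorem concerns the category $\Tilt U_\zeta(\fg)$ of tilting modules for a quantum group at a root of unity. We prove it in the following form.

\medskip

{\bf Main Theorem:} {\em Let $\fg$ and $\zeta$ be as in \ref{sec:cond}. A tensor ideal in $\Tilt U_\zeta(\fg)$ is of abelian type if and only if it is prime. These ideals are in canonical bijection with the nilpotent orbits in~$\fg$.}

\medskip

The proof in \cite{CEO} classifies the prime ideals by showing that the radical of $\Tilt U_\zeta(\fg)$ is nilpotent. This uses a graded lift, a formula for graded morphism spaces, a degree bound for antispherical Kazhdan--Lusztig polynomials and translation functors. Next, a Frobenius--Perron argument going back to Stroi\'nski produces a tensor category for each cell with finitely many indecomposable objects, which covers the distinguished orbits. The other orbits are reached by restriction to Levi subalgebras. This last step requires naturality of support varieties, which is a conjecture in \cite{CEO} outside type A. Coulembier \cite{Nat} has since proved it, using the hypersurface support of Negron and Pevtsova.

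We treat all orbits at once. For an indecomposable object $T$, let $\cI_T$ be the largest tensor ideal that does not contain $\id_T$. It depends precisely on the cell of $T$. We prove two statements.

The first, Theorem~\ref{ThmGen}, says that $\cI_T$ is of abelian type in {\em every} braided pseudo-tensor category of moderate growth over an algebraically closed field. The idea is an analogue of Cramer's rule. Given a morphism $\phi:X\to Y$, the morphisms $\beta$ for which $\phi$ has a generalised inverse `with denominator $\beta$' form a tensor ideal. If this ideal were zero, there would be $n!$ linearly independent morphisms $X^{\otimes n}\to Y^{\otimes n}$ for every $n$. In the quotient by $\cI_T$ it therefore contains $\id_T$, which means that $T\otimes\phi$ is split. From there, a Serre quotient of a category of presheaves gives the required tensor category.

The second, Theorem~\ref{ThmPrime}, says that every prime tensor ideal in $\Tilt U_\zeta(\fg)$ is of the form $\cI_T$. One takes for $T$ the target of a morphism $\unit\to T$ of maximal degree outside the ideal. The maximum exists because every non-zero morphism out of $\unit$ is a factor of the embedding of $\unit$ into its injective hull.

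Beyond the basic theory of tilting modules, we quote two deep results on quantum groups, and no result of \cite{CEO} enters the proof. One is the bijection between cells and nilpotent orbits \cite{Os, LX, Lu}, which only serves to label the ideals. The other is the existence of a positive grading on the tilting modules in the principal block \cite{ABG, Be}, a statement that does not involve the tensor product. The proof in \cite{CEO} also relies on the former, and on a more precise version of the latter.

Several of the ideas have predecessors. Playing the $n!$ permutation braids against moderate growth is the method of Etingof and Penneys \cite{EP}, who proved with it that non-negligible objects are rigid. McRae \cite{Mc} presents an extension to negligible objects in abelian pivotal braided r-categories. Lemma~\ref{LemCount} is a version of this method for morphisms. For symmetric categories in characteristic zero, O'Sullivan \cite{OS} obtained embeddings into tensor categories by means of fractions and presheaves modulo torsion. The passage from splitting objects to tensor categories is due to \cite{BEO, AbEnv}, and we include a direct proof of the case we need. The idea of controlling prime ideals through a grading comes from \cite{CEO}.

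Section~\ref{sec:prel} fixes terminology, and Section~\ref{sec:ab} proves the general result. Section~\ref{sec:prep} states the facts on quantum groups that we quote. The Main Theorem is proved in Section~\ref{sec:quantum}.

\section{Preliminaries}\label{sec:prel}

Throughout, $\bk$ is an algebraically closed field and $\mN=\mZ_{\ge0}$. We follow the terminology of \cite{CEO, EGNO}, suppress associators and unitors, and write $X\otimes f$ for $\id_X\otimes f$.

\subsection{Pseudo-tensor categories}

\subsubsection{} A {\bf pseudo-tensor category} is an essentially small, additive, idempotent complete, $\bk$-linear rigid monoidal category with finite dimensional morphism spaces and $\End(\unit)=\bk$. It is a {\bf tensor category} if it is abelian and its objects have finite length. In that case $\otimes$ is biexact and $\unit$ is simple, see \cite[\S4.2, \S4.3]{EGNO}. A {\bf tensor functor} is a $\bk$-linear monoidal functor.

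We write $\ev_X:X^\ast\otimes X\to\unit$ and $\co_X:\unit\to X\otimes X^\ast$ for the duality morphisms. They exhibit $X$ as a direct summand of $X\otimes X^\ast\otimes X$.

\subsubsection{} As in \cite{EP}, a pseudo-tensor category has {\bf moderate growth} if for every object $X$ there is $n$ with $\dim\End(X^{\otimes n})<n!$. Applying this to $X\oplus Y$ shows that, for all objects $X,Y$,
\begin{equation}\label{eq:growth}
\dim\Hom(X^{\otimes n},Y^{\otimes n})\;<\;n!\qquad\mbox{for some }n\in\mN.
\end{equation}

\subsubsection{} A morphism $u$ is {\bf split} if $u=u\circ v\circ u$ for some $v$. Retracts of split morphisms are split. In an abelian category, the kernel and cokernel of a split morphism are direct summands of its source and target, respectively.

\subsection{Tensor ideals and cells}
Let $\cA$ be a braided pseudo-tensor category.

\subsubsection{}\label{sec:ideals} A {\bf tensor ideal} $\cI$ consists of subspaces $\cI(X,Y)\subset\Hom(X,Y)$ that are stable under composition with arbitrary morphisms and under tensoring with objects. Because of the braiding, it suffices to check tensoring on the left. A morphism $X\to Y$ lies in $\cI$ if and only if the adjoint morphism $\unit\to Y\otimes X^\ast$ does. If $\id_\unit\notin\cI$, then $\cA/\cI$ is again a braided pseudo-tensor category, since idempotents lift along surjections of finite dimensional algebras.

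We call $\cI$ {\bf prime} if $\id_\unit\notin\cI$ and $f\otimes g\notin\cI$ whenever $f,g\notin\cI$. We call $\cI$ {\bf of abelian type} if it is the kernel of a tensor functor from $\cA$ to a tensor category over $\bk$.

\begin{lemma}\label{LemAbPrime}
Tensor ideals of abelian type are prime.
\end{lemma}
\begin{proof}
Let $f,g$ be non-zero morphisms in a tensor category, with images $M,N$. The image of $f\otimes g$ is $M\otimes N$. Since $\unit$ is simple, $\ev_M$ is an epimorphism. Hence $N$ is a quotient of $M^\ast\otimes M\otimes N$, and $M\otimes N\neq0$.
\end{proof}

\subsubsection{} For an object $X$, let $\thick(X)$ be the class of direct summands of objects $X\otimes Z$, with $Z\in\cA$. Two indecomposable objects $T,T'$ lie in the same {\bf cell} if $T\in\thick(T')$ and $T'\in\thick(T)$.

\begin{lemma}\label{LemIT}
Let $T,T'$ be indecomposable objects of $\cA$.
\begin{enumerate}
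\item There is a largest tensor ideal $\cI_T$ that does not contain $\id_T$.
\item For $X\in\cA$, we have $\id_X\notin\cI_T$ if and only if $T\in\thick(X)$.
\item We have $\cI_T=\cI_{T'}$ if and only if $T$ and $T'$ lie in the same cell.
\end{enumerate}
\end{lemma}
\begin{proof}
A tensor ideal that does not contain $\id_T$ meets the local algebra $\End(T)$ inside its maximal ideal. The same then holds for the sum of all such tensor ideals, which proves (1).

The tensor ideal generated by $\id_X$ consists of the morphisms that factor through some $X\otimes Z$. It contains $\id_T$ if and only if $T\in\thick(X)$, so (2) follows from (1).

Finally, $\cI_T\subset\cI_{T'}$ is equivalent to $\id_{T'}\notin\cI_T$, and hence to $T\in\thick(T')$. This gives (3).
\end{proof}

\section{Tensor ideals of abelian type}\label{sec:ab}

\subsection{The general result}

\begin{theorem}\label{ThmGen}
Let $\cA$ be a braided pseudo-tensor category of moderate growth. For every indecomposable $T\in\cA$, the tensor ideal $\cI_T$ is of abelian type.
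\end{theorem}

We first show that, in $\cA/\cI_T$, every morphism becomes split after tensoring with $T$. We then use this to construct a tensor category.

\subsection{Splitting from moderate growth}
Let $\cB$ be a braided pseudo-tensor category, and fix a morphism $\phi:X\to Y$ in $\cB$.

\subsubsection{} For $A,B\in\cB$, let $\cD_\phi(A,B)$ be the space of morphisms $\beta:A\to B$ such that
\begin{equation}\label{eq:cramer}
\beta\otimes\phi\;=\;(B\otimes\phi)\circ\chi\circ(A\otimes\phi)\qquad\mbox{for some }\;\chi:A\otimes Y\to B\otimes X.
\end{equation}
If $\chi$ is a solution for $\beta$, then $(b\otimes X)\circ\chi\circ(a\otimes Y)$ is a solution for $b\circ\beta\circ a$, and $Z\otimes\chi$ is a solution for $Z\otimes\beta$. So $\cD_\phi$ is a tensor ideal. By definition, $\id_A\in\cD_\phi$ if and only if $A\otimes\phi$ is split.

For comparison, if $\phi$ is a matrix of rank $r$ over a commutative domain, then Cramer's rule solves $\beta\phi=\phi\chi\phi$ for every $r\times r$ minor $\beta$ of $\phi$.

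\begin{lemma}\label{LemCount}
If $\cD_\phi=0$, then $\dim\Hom(X^{\otimes n},Y^{\otimes n})\ge n!$ for all $n\in\mN$.
\end{lemma}
\begin{proof}
For $1\le i\le n$, put $\phi_i=X^{\otimes (i-1)}\otimes\phi\otimes X^{\otimes (n-i)}$. We say that a morphism with source $X^{\otimes n}$ is {\em divisible at $i$} if it is of the form $\gamma\circ\phi_i$. This property is preserved by linear combinations and by composing on the left with any morphism. Let $V_n\subset\Hom(X^{\otimes n},Y^{\otimes n})$ be the space of morphisms that are divisible at every $i$. Since $V_0=\bk$, it suffices to show that $\dim V_n\ge n\dim V_{n-1}$ for $n\ge1$.

For $1\le j\le n$, let $c_j$ be the automorphism of $X^{\otimes n}$ that braids the $j$-th factor past the last $n-j$ factors. Suppose that $c_j$ moves position $i$ to position $i'$. By naturality of the braiding, $\phi_{i'}\circ c_j$ is the composite of $\phi_i$ with an isomorphism on the left. Hence, for $\gamma$ with source $X^{\otimes n}$,
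\begin{equation}\label{eq:move}
\gamma\circ c_j\mbox{ is divisible at }i\quad\Leftrightarrow\quad\gamma\mbox{ is divisible at }i'.
\end{equation}
Note that $i'=n$ if and only if $i=j$.

Take $\beta\in V_{n-1}$. Then $\beta\otimes X$ is divisible at $1,\ldots,n-1$, and $\beta\otimes\phi$ is divisible at $1,\ldots,n$. By \eqref{eq:move}, the morphism $(\beta\otimes X)\circ c_j$ is divisible at every $i\neq j$, and we have a linear map
$$V_{n-1}^{\oplus n}\;\to\;V_n,\qquad(\beta_1,\ldots,\beta_n)\;\mapsto\;\sum_{j=1}^n(\beta_j\otimes\phi)\circ c_j.$$
We claim that it is injective. Let $(\beta_1,\ldots,\beta_n)$ be in the kernel and fix $i$. Then
$$\beta_i\otimes\phi\;=\;(Y^{\otimes (n-1)}\otimes\phi)\circ\gamma,\qquad\mbox{where}\quad\gamma\;=\;-\sum_{j\neq i}(\beta_j\otimes X)\circ c_j\circ c_i^{-1}.$$
Every term of $\gamma\circ c_i$ is divisible at $i$, so $\gamma$ is divisible at $n$ by \eqref{eq:move}. In other words, $\gamma=\chi\circ(X^{\otimes (n-1)}\otimes\phi)$ for some $\chi$. Thus $\beta_i$ satisfies \eqref{eq:cramer}, and $\cD_\phi=0$ forces $\beta_i=0$.
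\end{proof}

\subsection{From a splitting object to a tensor category}
The following is a variant of the constructions in \cite[\S2]{BEO} and \cite{AbEnv}.

\begin{prop}\label{PropEnv}
Let $\cB$ be a braided pseudo-tensor category. Suppose that $T\in\cB$ is an indecomposable object such that $T\otimes\phi$ is split and non-zero for every non-zero morphism $\phi$ in $\cB$. Then there is a faithful braided tensor functor from $\cB$ to a braided tensor category $\cC$.
\end{prop}
\begin{proof}
Let $\widehat{\cB}$ be the abelian category of $\bk$-linear functors from $\cB^{\mathrm{op}}$ to vector spaces. It is braided monoidal under Day convolution \cite{Da1}, and the Yoneda embedding identifies $\cB$ with a full braided monoidal subcategory that is closed under direct summands. The endofunctor $T\otimes-$ of $\widehat\cB$ is exact, because the two duals of $T$ provide adjoints on both sides.

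\smallskip

{\em Construction of $\cC$.} Let $\cM\subset\widehat\cB$ be the full subcategory of objects $M$ with $T\otimes M\in\cB$. It contains $\cB$ and is closed under finite direct sums. For $M,N\in\cM$, the object $T\otimes M\otimes N$ is a direct summand of
$$T\otimes T^\ast\otimes T\otimes M\otimes N\;\simeq\;T^\ast\otimes(T\otimes M)\otimes(T\otimes N)\;\in\;\cB,$$
so $M\otimes N\in\cM$. For a morphism $u$ in $\cM$, the morphism $T^\ast\otimes T\otimes u$ lies in $\cB$. Therefore $T\otimes T^\ast\otimes T\otimes u$ is split, and so is its retract $T\otimes u$. In particular, the kernel and cokernel of $T\otimes u$ lie in $\cB$, so those of $u$ lie in $\cM$. Thus $\cM$ is an abelian monoidal subcategory of $\widehat\cB$.

Let $\cC$ be the Serre quotient of $\cM$ by the objects $M$ with $T\otimes M=0$. This is the localisation of $\cM$ at the morphisms $s$ for which $T\otimes s$ is invertible. That class of morphisms is stable under tensoring with objects on either side, so $\cC$ inherits a $\bk$-linear braided monoidal structure, see \cite{Da2}. The functor $T\otimes-$ descends to an exact functor
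$$\omega:\cC\to\widehat\cB$$
with values in $\cB$. It kills no non-zero object, so it is faithful and reflects exactness. Up to composition with isomorphisms, every morphism in $\cC$ comes from $\cM$. Hence $\omega$ sends all morphisms to split morphisms, and short exact sequences to split exact sequences. The braided tensor functor $\cB\to\cC$ is faithful, since its composite with $\omega$ is $\phi\mapsto T\otimes\phi$. It remains to check that $\cC$ is a tensor category.

\smallskip

{\em Finiteness and exactness.} Morphism spaces in $\cC$ are finite dimensional, since $\omega$ is faithful. A filtration of $M\in\cC$ with $m$ non-zero subquotients decomposes $\omega(M)$ into $m$ non-zero summands, so $m\le\dim\End(\omega(M))$. Hence $M$ has finite length. As $\omega(\unit)=T$ is indecomposable, the same argument shows that $\unit$ is simple, and Schur's lemma gives $\End_{\cC}(\unit)=\bk$.

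If $E$ is a short exact sequence in $\cC$ and $N$ is an object, then $\omega(E\otimes N)=\omega(E)\otimes N$ is split exact, so $E\otimes N$ is exact. By the braiding, the tensor product of $\cC$ is biexact.

\smallskip

{\em Rigidity.} The morphism $\ev_T$ is non-zero, hence an epimorphism in $\cC$. So every $M\in\cC$ is a quotient of $T^\ast\otimes T\otimes M\in\cB$. Applying this to the kernel as well, we obtain an exact sequence
$$X\xrightarrow{\;a\;}Y\xrightarrow{\;p\;}M\to0$$
in $\cC$ with $X,Y\in\cB$. In particular, $\cC$ is essentially small. Let $k:K\to Y^\ast$ be the kernel of $a^\ast:Y^\ast\to X^\ast$. The morphism $\ev_Y\circ(k\otimes Y)$ is annihilated by $K\otimes a$, and $(p\otimes Y^\ast)\circ\co_Y$ is annihilated by $M\otimes a^\ast$. By biexactness, there are $e:K\otimes M\to\unit$ and $c:\unit\to M\otimes K$ with
$$e\circ(K\otimes p)=\ev_Y\circ(k\otimes Y),\qquad(M\otimes k)\circ c=(p\otimes Y^\ast)\circ\co_Y.$$
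The duality identities for $Y$ now give
$$(M\otimes e)\circ(c\otimes M)\circ p=p,\qquad k\circ(e\otimes K)\circ(K\otimes c)=k.$$
Cancelling $p$ and $k$ shows that $K$ is a left dual of $M$. Since $\cC$ is braided, it is also a right dual.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmGen}]
The category $\cB=\cA/\cI_T$ has moderate growth, and $T$ remains non-zero and indecomposable in it. By definition of $\cI_T$, every non-zero tensor ideal in $\cB$ contains $\id_T$.

For each morphism $\phi$ in $\cB$, we have $\cD_\phi\neq0$ by \eqref{eq:growth} and Lemma~\ref{LemCount}. Hence $\id_T\in\cD_\phi$, so $T\otimes\phi$ is split. Next, the morphisms $\phi$ with $T\otimes\phi=0$ form a tensor ideal in $\cB$. It does not contain $\id_T$, since $T$ is a direct summand of $T\otimes T\otimes T^\ast$, and is therefore zero. Proposition~\ref{PropEnv} now gives a faithful tensor functor $\cB\to\cC$, and $\cI_T$ is the kernel of $\cA\to\cB\to\cC$.
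\end{proof}

\begin{remark}\label{RemEnv}
\begin{enumerate}
\item The functor $\cB\to\cC$ is an abelian envelope. Indeed, by \cite[Corollary~4.4.4]{pretop} it suffices that every object of $\cC$ is a quotient of an object of $\cB$, which we have seen, and that every $a\in\Hom_{\cC}(X,Y)$ with $X,Y\in\cB$ comes from $\cB$ after precomposition with a morphism of $\cB$ that is an epimorphism in $\cC$. Now $T\otimes a$ is the image of the morphism $\omega(a)$ of $\cB$, and
$$a\circ(\ev_T\otimes X)\;=\;(\ev_T\otimes Y)\circ(T^\ast\otimes T\otimes a).$$
\item Theorem~\ref{ThmGen} also applies to the tilting modules of a reductive group in positive characteristic. Each of their cells thus gives a tensor ideal of abelian type.
\end{enumerate}
\end{remark}

\section{Quantum groups: preparation}\label{sec:prep}
From now on $\bk=\mC$.

\subsection{Conventions}

\subsubsection{}\label{sec:cond} The hypotheses are those of \cite[\S4.1.1]{CEO}. Let $\fg$ be a complex semisimple Lie algebra with adjoint group $G$, and let $\zeta$ be a primitive $\ell$-th root of unity. We require that $\ell$ is odd, exceeds the Coxeter number of each simple factor of $\fg$, and is prime to $3$ if there is a factor of type $\mathsf{G}_2$.

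\subsubsection{}\label{sec:tilt} Let $\Rep U_\zeta(\fg)$ be the braided tensor category of finite dimensional type 1 modules over Lusztig's quantum group, and let $\Rep_0U_\zeta(\fg)$ be the block containing $\unit$. The tilting modules form a braided pseudo-tensor subcategory $\Tilt U_\zeta(\fg)$. The module $\unit$ has an injective hull $P$ in $\Rep U_\zeta(\fg)$, and $P$ is an indecomposable tilting module. For these facts see \cite{APW, An}.

The category $\Tilt U_\zeta(\fg)$ has moderate growth, because $\dim\End(X^{\otimes n})\le(\dim_{\mC}X)^{2n}$.

\subsection{Cells}
Ostrik \cite{Os} identified the cells in $\Tilt U_\zeta(\fg)$ with the antispherical right cells of the affine Weyl group. These correspond to the two-sided cells by Lusztig and Xi \cite{LX}, and hence to the nilpotent orbits by Lusztig \cite{Lu}. The combined statement, under the hypotheses of \ref{sec:cond}, is recorded in \cite[Theorems~2.2 and~4.1]{AHR}.

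\begin{theorem}[Ostrik, Lusztig--Xi, Lusztig]\label{ThmCells}
There is a canonical bijection between the cells in $\Tilt U_\zeta(\fg)$ and the nilpotent $G$-orbits in $\fg$.
\end{theorem}

\subsection{The grading}

\subsubsection{} Let $\widetilde\nil$ be the Springer resolution of the nilpotent cone of $\fg$, and put $\mathsf{D}=D^b\mathsf{Coh}^{G\times\mG_m}(\widetilde\nil)$. Write $\langle1\rangle$ for the twist by a generating character of $\mG_m$, with the sign chosen to fit the statement below. The category $\mathsf{D}$ carries the exotic $t$-structure of \cite[\S2]{Be}, whose heart is stable under twists. The functor in the next theorem and property (1) are from \cite{ABG}, as recalled in \cite[\S3]{Be}. Property (2) is \cite[Theorem~2]{Be}.

\begin{theorem}[Arkhipov--Bezrukavnikov--Ginzburg, Bezrukavnikov]\label{ThmBe}
There is a triangulated functor $\Psi:\mathsf{D}\to D^b(\Rep_0U_\zeta(\fg))$, with a natural isomorphism $\Psi(E\langle1\rangle[1])\simeq\Psi(E)$, such that:
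\begin{enumerate}
\item for all $E,E'\in\mathsf{D}$, the induced map
$$\bigoplus_{i\in\mZ}\Hom_{\mathsf{D}}(E,E'\langle i\rangle[i])\;\to\;\Hom(\Psi(E),\Psi(E'))$$
is bijective;
\item every indecomposable tilting module in $\Rep_0U_\zeta(\fg)$ is isomorphic to $\Psi(E)$ for a simple object $E$ in the heart of the exotic $t$-structure.
\end{enumerate}
\end{theorem}

\subsubsection{}\label{sec:grading} Choose such an identification for each indecomposable tilting module in $\Rep_0U_\zeta(\fg)$. By (1), the morphism spaces between these modules are then graded, and degrees add under composition. Objects in a heart have no negative extensions, and a non-zero morphism between simple objects is invertible. We obtain the only consequence of Theorem~\ref{ThmBe} that we use:
\begin{equation}\label{eq:pos}
\mbox{\em all degrees are non-negative, and non-zero morphisms of degree $0$ are invertible.}
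\end{equation}

\section{Quantum groups: tensor ideals}\label{sec:quantum}

\subsection{Prime tensor ideals}

\begin{theorem}\label{ThmPrime}
Every prime tensor ideal $\cI$ in $\Tilt U_\zeta(\fg)$ equals $\cI_T$ for some indecomposable tilting module $T$.
\end{theorem}
\begin{proof}
Consider the non-zero homogeneous morphisms $f:\unit\to T$, where $T$ ranges over the indecomposable tilting modules in $\Rep_0U_\zeta(\fg)$. Their degrees are bounded. Indeed, the inclusion $\iota:\unit\to P$ into the injective hull spans $\Hom(\unit,P)$, so it is homogeneous. Since $f$ is a monomorphism, $\iota=q\circ f$ for some $q:T\to P$. We may take $q$ homogeneous, so $\deg f\le\deg\iota$ by \eqref{eq:pos}.

As $\id_\unit\notin\cI$, we can therefore choose such a morphism $f:\unit\to T$ outside $\cI$ whose degree is maximal. We claim that, for every morphism $g:T\to X$ of tilting modules,
\begin{equation}\label{eq:claim}
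g\circ f\notin\cI\quad\Rightarrow\quad g\mbox{ is a split monomorphism.}
\end{equation}
After projecting onto a suitable summand, we may assume that $X$ is indecomposable. It then lies in $\Rep_0U_\zeta(\fg)$, since $g\neq0$. Write $g=\sum_{i\ge0}g_i$ with $g_i$ of degree $i$. By maximality, $g_i\circ f\in\cI$ for all $i>0$. Hence $g_0\neq0$, so $g_0$ is invertible by \eqref{eq:pos}. The element $g_0^{-1}\circ g-\id_T$ is a sum of terms of positive degree in the finite dimensional algebra $\End(T)$, and is thus nilpotent. So $g$ is invertible, proving \eqref{eq:claim}.

Now let $\cJ$ be a tensor ideal that is not contained in $\cI$. By \ref{sec:ideals}, it contains a morphism $h:\unit\to Z$ outside $\cI$. Since $\cI$ is prime,
$$(h\otimes T)\circ f\;=\;h\otimes f\;\notin\;\cI.$$
By \eqref{eq:claim}, the morphism $h\otimes T\in\cJ$ is a split monomorphism, so $\id_T\in\cJ$. On the other hand $\id_T\notin\cI$, since $f\notin\cI$. Thus $\cI$ is the largest tensor ideal that does not contain $\id_T$.
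\end{proof}

\subsection{The classification}
For a nilpotent orbit $\cO$, put $\cI_{\cO}:=\cI_T$, where $T$ is any module in the cell attached to $\cO$ by Theorem~\ref{ThmCells}. The following is the precise form of the Main Theorem.

\begin{theorem}\label{ThmMain}
The following conditions on a tensor ideal $\cI$ in $\Tilt U_\zeta(\fg)$ are equivalent:
\begin{enumerate}
\item $\cI$ is of abelian type;
\item $\cI$ is prime;
\item $\cI=\cI_{\cO}$ for a nilpotent orbit $\cO$.
\end{enumerate}
The orbit in (3) is uniquely determined by $\cI$.
\end{theorem}
\begin{proof}
By Lemma~\ref{LemIT}(3) and Theorem~\ref{ThmCells}, the assignment $\cO\mapsto\cI_{\cO}$ is a well-defined bijection from the nilpotent orbits onto the set of ideals $\cI_T$. Lemma~\ref{LemAbPrime} shows that (1) implies (2), and Theorem~\ref{ThmPrime} that (2) implies (3). Finally, (3) implies (1) by Theorem~\ref{ThmGen} and \ref{sec:tilt}.
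\end{proof}

\begin{remark} We finish by comparing with the more detailed statements in \cite[\S5]{CEO}.
\begin{enumerate}
\item The map $\cI\mapsto\Ob(\cI):=\{X\mid\id_X\in\cI\}$ is a bijection from the prime tensor ideals to the prime thick tensor ideals, in the sense of \cite[\S1.2]{CEO}. Indeed, $\cI_T$ is the largest tensor ideal whose class of objects is $\Ob(\cI_T)$, which gives injectivity. Given a prime thick tensor ideal $\bI$, choose one module from each of the finitely many cells outside $\bI$. Their tensor product has an indecomposable summand $T\notin\bI$. Then $X\notin\bI$ if and only if $T\in\thick(X)$, so $\bI=\Ob(\cI_T)$ by Lemma~\ref{LemIT}(2).
\item Our labelling agrees with that of \cite{CEO}. Let $T$ be in the cell of $\cO$. By the results of Ostrik and Bezrukavnikov recalled in \cite[\S5.1]{CEO}, we have $T\in\thick(X)$ if and only if the support variety of $X$ contains $\cO$. So $\cI_{\cO}$ is the largest tensor ideal whose objects are the $X$ with $\cO\not\subset\supp(X)$, which is the definition in \cite[\S5.2]{CEO}.
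\item For such $T$, the proof of Theorem~\ref{ThmGen} shows that tensoring with any object of $\thick(T)$ splits all morphisms in $\Tilt U_\zeta(\fg)/\cI_{\cO}$. This answers the question at the end of \cite[\S5.4]{CEO} affirmatively. By Remark~\ref{RemEnv}(1), the quotient has an abelian envelope for every orbit~$\cO$, which \cite[Theorem~5.4.1]{CEO} proves for distinguished orbits.
\end{enumerate}
\end{remark}

\end{document}
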